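\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand\E{{\mathbb E}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Sym{{\mathfrak S}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\bla{{\boldsymbol\lambda}}
\newcommand\hh{{\mathsf h}}
\newcommand\cyc{\operatorname{cyc}}
\newcommand\aut{\mathrm{aut}}
\newcommand\Tr{\mathrm{Tr}}

\title{The $b$-conjecture over surfaces of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replacing Schur functions by Jack polynomials in Frobenius' formula deforms the connected Hurwitz numbers of a surface of genus $g$. For $g=0$, the $b$-conjecture of Goulden and Jackson predicts that the deformed numbers have nonnegative integer coefficients in $b=\alpha-1$. We prove the corresponding statement, in its refined form, for every $g\geq2$ and all ramification data. Over the torus we prove it with at most finitely many exceptions in total, and we find the large genus asymptotics of every coefficient, uniformly in the degree. In positive genus, positivity was known for simple branching over the torus \cite{Lem}. The proofs use a power-sum formula for adding a row to a Jack polynomial, which also gives a sharp coefficientwise bound for Jack characters.
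\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with two restrictions in $b$-Hurwitz theory: one on the base of the coverings and one on their ramification.

The theory begins with the $b$-conjecture of Goulden and Jackson \cite{GJ}. It asserts that the Jack deformation of the number of connected coverings of the sphere with three prescribed profiles lies in $\Z_{\geq0}[b]$, the exponent of $b$ measuring nonorientability. Polynomiality was proved by Do\l\k{e}ga and F\'eray \cite{DF17}. Integrality was proved by Ben Dali \cite{BD23} for the disconnected numbers and by Mozgovoy \cite{Moz} for the connected ones. Positivity is open, as are its refinements in \cite{Moz,Thi}. Chapuy and Do\l\k{e}ga \cite{CD} proved positivity when two profiles are prescribed and only the lengths of the others are recorded; see also \cite{LC,BD22}.

Lemoine \cite{Lem} sewed the two prescribed profiles together. He obtained a positive $b$-Hurwitz theory of the torus with simple branching, which governs the large-rank expansion of the Jack heat trace. Related counts at $b=1$ appear in \cite{FZ}. Sewing cannot take the known results much further. A surface of genus at least two contains a pair of pants, which needs three prescribed profiles.

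\begin{question}\label{q:base}
Are $b$-Hurwitz numbers positive over a base of genus at least two?
\end{question}

On the torus, the seam already uses both available profiles. Yet the enumeration of square-tiled surfaces by stratum \cite{EO} requires arbitrary profiles at the branch points.

\begin{question}\label{q:ram}
Are elliptic $b$-Hurwitz numbers positive when the full profile is prescribed at every branch point?
\end{question}

We answer Question~\ref{q:base} affirmatively, and Question~\ref{q:ram} affirmatively outside a finite set of data. We do not determine this set, and we do not prove the conjecture for the sphere.

\paragraph{Main results.}
A \emph{datum} of degree $n$ is a sequence $\bmu=(\mu^1,\dots,\mu^k)$ of $k\geq1$ partitions of $n$. Data that differ only by trivial profiles $(1^n)$ are identified. Let $C_\mu\subset\Sym_n$ be the conjugacy class of type $\mu$, and put
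\[
r=\sum_a\bigl(n-\ell(\mu^a)\bigr),\qquad M=\prod_a|C_{\mu^a}|,\qquad p_\bmu=\prod_ap^{(a)}_{\mu^a}.
\]
Let $J_\lambda$ be the integral Jack polynomial with parameter $\alpha=1+b$, and let $j_\lambda$ be its squared norm. Define
\begin{equation}\label{eq:tau}
\tau_g=\sum_\lambda j_\lambda^{\,g-1}\prod_{a=1}^kJ_\lambda(p^{(a)}),\qquad
\hh_g(\bmu)=n(1+b)\,[p_\bmu]\log\tau_g .
\end{equation}
For $g=0$ and $k=3$ these are the coefficients of the $b$-conjecture. For $g=1$ and simple profiles they are the connected numbers of \cite{Lem}, multiplied by $n(1+b)$. The source of a covering of type $\bmu$ has Euler genus $E=(2g-2)n+r+2$, and there is a unique expansion
\[
\hh_g(\bmu)=\sum_{0\leq i\leq E/2}\hh_{g,i}(\bmu)\,b^{E-2i}(1+b)^i .
\]
For $g=0$, nonnegativity in this basis is the refined $b$-conjecture of \cite{Moz}; the basis goes back to \cite{LC}.

\begin{theorem}[See Section~\ref{sec:hyp}]\label{thm:A}
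Let $g\geq2$. For every datum $\bmu$, the number $\hh_{g,i}(\bmu)$ is a positive integer if $g\leq i\leq E/2$, and is zero otherwise. In particular $\hh_g(\bmu)\in\Z_{\geq0}[b]$.
\end{theorem}

\begin{theorem}[See Section~\ref{sec:degree}]\label{thm:B}
For $g=1$ the same conclusion holds for all but finitely many data $\bmu$.
\end{theorem}

The finite set is a single set, for all degrees and all numbers of branch points together. Whenever the conclusion holds, $\hh_g(\bmu)$ is the generating polynomial of a nonorientability statistic on rooted generalized coverings (Proposition~\ref{prop:cover}). Half of Theorem~\ref{thm:B} comes from the following estimate.

\begin{theorem}[See Theorem~\ref{thm:uniform}]\label{thm:C}
For every datum of degree $n\neq4$ with $r\geq1$, and every $0\leq i\leq r/2$,
\[
\hh_{1,i+1}(\bmu)=nM\,\frac{r}{r-i}\binom{r-i}{i}\bigl(1+O(1/r)\bigr),
\]
with an absolute implied constant.
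\end{theorem}

Taking $i=r/2$ and letting $n\to\infty$ gives back the large genus asymptotics of Masur--Veech volumes, conjectured by Eskin and Zorich and proved by Aggarwal \cite{Agg}.

For $b=0$ and $g\geq2$, it is classical that the two linear characters dominate Frobenius' formula; see for instance \cite{LS}. To use this idea on each coefficient in $b$, we prove that the absolute values of the coefficients in $\alpha$ of $[p_\mu]J_\lambda$ sum to at most $|C_\mu|$ (Theorem~\ref{thm:sharp}). On the torus the linear characters need not dominate before the logarithm is taken. There we use an exact recursion for the logarithm when $r$ is large, and a Wick expansion when $r$ is fixed.

\section{$b$-Hurwitz numbers in positive genus}

From now on $g\geq1$. Standard facts on Jack polynomials are taken from \cite[Chapter VI]{Mac}. We write $(w)_i=w(w-1)\cdots(w-i+1)$, and note that $(w)_i\geq(w/3)^i$ for $i\leq w$.

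\subsection{Homogeneous parameters}

The coefficient $\theta_\mu(\lambda)=[p_\mu]J_\lambda$ lies in $\Z[\alpha]$ and has degree at most $|\mu|-\ell(\mu)$ (see Lemma~\ref{lem:forest}). We regard it as the value at $(t_1,t_2)=(\alpha,-1)$ of a homogeneous polynomial of degree $|\mu|-\ell(\mu)$, and keep the same notation. Similarly, with $a$ and $l$ the arm and the leg of a cell,
\[
j_\lambda=\prod_{\square\in\lambda}\bigl(t_1(a+1)-t_2l\bigr)\bigl(t_1a-t_2(l+1)\bigr),\qquad b=t_1+t_2,\qquad e=-t_1t_2 .
\]
Thus $e$ specializes to $1+b$. Transposing $\lambda$ exchanges $t_1$ and $t_2$ in both $J_\lambda$ and $j_\lambda$. Also $\theta_\mu((n))=|C_\mu|\,t_1^{n-\ell(\mu)}$.

Put $F(\bmu)=[p_\bmu]\log\tau_g$, so that $\hh_g=neF$. For a sequence $\bla=(\lambda^1,\dots,\lambda^m)$ of nonempty partitions, let $j_\bla=\prod_sj_{\lambda^s}$ and $\theta_\mu(\bla)=[p_\mu]\prod_sJ_{\lambda^s}$. Then
\begin{equation}\label{eq:log}
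F(\bmu)=\sum_{|\bla|=n}\frac{(-1)^{m-1}}m\,j_\bla^{\,g-1}\prod_a\theta_{\mu^a}(\bla).
\end{equation}
This polynomial is symmetric in $t_1,t_2$, homogeneous of degree $E-2$, and divisible by $e^{g-1}$. A logarithmic derivative of $\tau_g$ has integer coefficients, so $nF\in\Z[b,e]$. In Theorems~\ref{thm:A} and~\ref{thm:B}, only positivity remains to be proved.

Let $\|P\|$ be the sum of the absolute values of the coefficients of $P$ in $t_1,t_2$. This norm is submultiplicative. For symmetric polynomials, write $P\succeq Q$ if $P-Q$ has nonnegative coefficients in $b,e$. Put
\[
L_N=t_1^N+t_2^N=\sum_{i\leq N/2}\frac N{N-i}\binom{N-i}i\,b^{N-2i}e^i\quad(N\geq1),\qquad L_0=2 .
\]

\begin{lemma}\label{lem:lucas}
The polynomials $e^jL_{N-2j}$, $0\leq j\leq N/2$, decrease for $\succeq$. If $P$ is symmetric, homogeneous of degree $N$ and divisible by $e^j$, then $\pm P\preceq\frac12\|P\|\,e^jL_{N-2j}$.
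\end{lemma}

\begin{proof}
The first claim follows from $L_m-eL_{m-2}=bL_{m-1}$. For the second, write $P$ as the average of $P(t_1,t_2)$ and $P(t_2,t_1)$. Each monomial is then replaced by $\pm\frac12e^iL_{N-2i}$ for some $j\leq i\leq N/2$.
\end{proof}

\subsection{Generalized coverings}

Let $(X,\iota)$ be a real curve of genus $g$ with $k$ marked real points. As in \cite{CD,Lem}, a \emph{generalized covering} of type $\bmu$ consists of a closed surface $\Sigma$ and an equivariant branched covering $\widetilde\Sigma\to X$ of degree $2n$ from its orientation double cover. The profile over the $a$-th marked point is $\mu^a\cup\mu^a$, and there is no other branching. A \emph{root} is a point of $\widetilde\Sigma$ above a fixed nonreal point of $X$.

\begin{proposition}\label{prop:cover}
At $b=1$, $\hh_g(\bmu)$ counts the rooted generalized coverings of type $\bmu$ with $\Sigma$ connected. At $b=0$ it counts those for which $\Sigma$ is also orientable. Hence, if $\hh_g(\bmu)\in\Z_{\geq0}[b]$, it is the generating polynomial of a statistic on these coverings that vanishes exactly on the orientable ones.
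\end{proposition}

\begin{proof}
When $\Sigma$ is orientable, the root selects a component of $\widetilde\Sigma$. This component is an ordinary rooted covering of $X$ of degree $n$, so the case $b=0$ is Frobenius' formula.

Let $b=1$. For the sphere, $\tau_0$ is the automorphism-weighted series of generalized coverings \cite{GJ,BD22}. Cut $X/\iota$ into a disk along $g$ disjoint arcs, and apply the cut--cap correspondence of \cite[Section~3.2]{Lem} at each arc. Each arc produces two branch points with a common profile $\nu$, which can be sewn in $z_\nu2^{\ell(\nu)}$ ways, where $z_\nu=n!/|C_\nu|$. Since $\sum_\nu z_\nu\alpha^{\ell(\nu)}\theta_\nu(\lambda)^2=j_\lambda$, the resulting series is $\tau_g$. The logarithm selects connected $\Sigma$, and automorphisms then act freely on the $2n$ roots.
\end{proof}

\section{Two expansions of Jack polynomials}

\subsection{Adding a row}

Let $\Lambda$ be the ring of polynomials in $t_1,t_2,p_1,p_2,\dots$. Take new variables $y_1,y_2,\dots$ and put $Y(z)=\sum_{m\geq1}y_mz^m$. Define a ring homomorphism $\Psi:\Lambda\to\Lambda[y]$, fixing $t_1$ and $t_2$, by
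\[
\sum_{m\geq1}\Psi(p_m)\frac{z^m}m=\sum_{m\geq1}p_m\frac{z^m}m+t_2\log\bigl(1+Y(z)\bigr).
\]
Define a $\Lambda$-linear map $\Phi_w:\Lambda[y]\to\Lambda$ as follows. It kills monomials with more than $w$ factors $y_m$. With the convention $y_0=1$,
\[
\Phi_w(y_{a_1}\cdots y_{a_w})=\sum_{\rho\in\Sym_w}t_1^{\,w-\cyc\rho}\prod_{c\text{ cycle of }\rho}p_{\sum_{x\in c}(a_x+1)} .
\]
The next statement is a power-sum form of the creation operators of Lapointe and Vinet \cite{LV}. The proof uses the kernel method of \cite{KN}, and a determinant formula for Cauchy permanents that is familiar from Gaudin models \cite{FS}.

\begin{proposition}\label{prop:row}
If $\nu_1\leq w$, then $J_{(w,\nu)}=\Phi_w\Psi J_\nu$.
\end{proposition}

\begin{proof}
Both sides are homogeneous when $t_i,p_m,y_m$ have weights $1,1-m,-m$. We may therefore set $(t_1,t_2)=(-1,\alpha)$. After transposition, the claim is that $\Phi_w\Psi$ sends the usual $J_\kappa$ to $J_{\kappa+1^w}$ whenever $\ell(\kappa)\leq w$.

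Take $p_m=\sum_ix_i^m$ in an arbitrary finite number of variables. Then $\Phi_w(y_{a_1}\cdots y_{a_w})=\sum\prod_jx_{i_j}^{a_j+1}$, summed over distinct $i_1,\dots,i_w$. Consider the Cauchy kernel
\[
\Pi=\prod_{j\leq w}\prod_i(1-x_iz_j)^{-1/\alpha}=\sum_{\ell(\kappa)\leq w}Q_\kappa(x)P_\kappa(z).
\]
We have $\Psi\Pi=\Pi\prod_j(1+Y(z_j))$. Therefore
\[
z_1\cdots z_w\,\Phi_w\Psi\Pi=B\,\Pi,\qquad B=\sum_{i_1,\dots,i_w\text{ distinct}}\ \prod_j\frac{x_{i_j}z_j}{1-x_{i_j}z_j}.
\]
The Sekiguchi operator $S=\Delta(z)^{-1}\det[z_i^{w-j}(\alpha z_i\partial_{z_i}+w-j)]$ has eigenvalue $\prod_i(\alpha\lambda_i+w-i)$ on $P_\lambda(z)$. Moreover $S\Pi=B'\Pi$, where
\[
B'=\det\bigl(\mathsf E+\operatorname{diag}\phi(z_j)\bigr),\qquad\phi(z)=\sum_i\frac{x_iz}{1-x_iz}.
\]
Here $\mathsf E$ is the matrix of $z\,d/dz$ on polynomials of degree less than $w$, with the values at $z_1,\dots,z_w$ as coordinates.

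We show that $B=B'$ by induction on the number of variables $x$. With no variables, both equal $0$ for $w\geq1$ and $1$ for $w=0$. Otherwise view them as rational functions of $\xi=1/x_1$. They agree at $\xi=\infty$ by induction, and their only poles are simple poles at the $z_j$. The residue of $B'$ at $z_j$ is $z_j$ times a principal minor, which is computed on polynomials of the form $(z-z_j)f(z)$. On $f$, the operator $z\,d/dz$ acquires the extra term $z/(z-z_j)$. At $\xi=z_j$ this cancels the term $z/(\xi-z)$ of $\phi$. So the residue is $z_j$ times $B'$ with $x_1$ and $z_j$ removed. The same rule holds for $B$, and hence $B=B'$.

Since $z_1\cdots z_wP_\kappa=P_\lambda$ for $\lambda=\kappa+1^w$, we obtain $\Phi_w\Psi Q_\kappa=\prod_i(\alpha\lambda_i+w-i)\,Q_\lambda$. Finally $J_\lambda=Q_\lambda\prod_\square(\alpha(a+1)+l)$, and the first column contributes exactly this eigenvalue to the product.
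\end{proof}

\subsection{A sharp bound for Jack characters}

Write $f\ll f'$ if the norm of each coefficient of $f$, as a series in the $p$'s and $y$'s, is at most the corresponding coefficient of $f'$. Products preserve this relation. We view a permutation $\pi$ as the set of arrows $x\to\pi(x)$, and write $p_\pi$ for the power sum of its cycle type.

A \emph{path system} $\gamma$ on a finite set $S$ is a decomposition of $S$ into directed cycles and nonempty directed paths. Its monomial $m_\gamma$ has a factor $p_m$ for each cycle on $m$ points and a factor $y_m$ for each path on $m$ points.

\begin{lemma}\label{lem:paths}
Let $R$ and $S$ be disjoint finite sets with $|R|=w$.
\begin{enumerate}
\item[(i)] For a permutation $\pi$ of $S$, we have $\Psi p_\pi-p_\pi\ll\sum m_\gamma$. The sum is over the path systems obtained by deleting a nonempty set of arrows of $\pi$.
\item[(ii)] A path system with $i$ paths is contained in exactly $i!$ permutations of $S$.
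\item[(iii)] If $\gamma$ has $i\leq w$ paths, then $\Phi_wm_\gamma\ll(w)_i^{-1}\sum p_\sigma$. The sum is over the permutations $\sigma$ of $R\sqcup S$ whose arrows inside $S$ form $\gamma$. Each such $\sigma$ has exactly $i$ arrows leaving $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $\frac mi[z^m]Y(z)^i$ enumerates the ways of deleting $i$ arrows from an $m$-cycle, which gives (i). Completing a path system means matching the ends of its paths with their beginnings, which gives (ii). A permutation in (iii) is specified by its first-return permutation $\rho$ on $R$ and by an injection from the paths to $R$, recording the point that precedes each path. For each of the $(w)_i$ injections, the sum over $\rho$ is $\Phi_wm_\gamma$ at $t_1=1$.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $\mu\vdash n$ and every sequence $\bla$ of total size $n$,
\[
\|\theta_\mu(\bla)\|\leq|C_\mu| .
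\]
If $\mu\neq(1^n)$, the inequality is strict unless $\bla$ is the single partition $(n)$, $(1^n)$ or $(2,2)$.
\end{theorem}

\begin{proof}
Let $\lambda=(w,\nu)$, and assume by induction that $J_\nu\ll\sum_{\pi\in\Sym_{n-w}}p_\pi$. Proposition~\ref{prop:row} and Lemma~\ref{lem:paths} give
\begin{equation}\label{eq:binom}
J_\lambda\ll\sum_{\sigma\in\Sym_n}\binom w{i(\sigma)}^{-1}p_\sigma ,
\end{equation}
where $i(\sigma)$ counts the arrows leaving a fixed $w$-set $R$. This proves the bound for one partition. For several partitions, the product of the $J_{\lambda^s}$ is dominated by the sum of $p_\sigma$ over a proper Young subgroup. Such a subgroup contains no nontrivial conjugacy class of $\Sym_n$, so the inequality is strict.

Now let $3\leq w<n$ and $\mu\neq(1^n)$. Choose $\sigma\in C_\mu$, a point $x$ with $\sigma(x)\neq x$, and a third point $x'$. After conjugation, $R$ contains $x,x',\sigma(x')$ but not $\sigma(x)$. Then $0<i(\sigma)<w$, and \eqref{eq:binom} gives strictness. Up to transposition, only $\lambda=(2,1)$ remains, and there $J_{21}=p_1^3+(t_1+t_2)p_2p_1+t_1t_2p_3$.
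\end{proof}

\subsection{Forests}

For a cell $u=(i,j)$ of $\lambda$, let $u^-=(i,j-1)$. Let $\mathcal A(u)$ consist of the cells $(i',j)$ with $i'>i$ and the cells $(i',j-1)$ with $i'<i$. A \emph{forest on $\lambda$} is obtained by letting each cell $u$ choose at most one of the following edges to a parent:
\begin{itemize}
\item if $j>1$, an edge to $u^-$ of weight $t_1(a(u)+1)$;
\item if $j>1$, an edge to $u^-$ of weight $-t_2$, marked by a cell $(i',j)$ with $i'>i$;
\item an edge of weight $t_2$ to a cell of $\mathcal A(u)$.
\end{itemize}
Each edge of weight $\pm t_2$ \emph{links} two rows: the row of $u$, and the row of its mark or of its parent. The following is a rewriting of the Knop--Sahi formula, in the manner of \cite{HW}.

\begin{lemma}\label{lem:forest}
$\theta_\mu(\lambda)$ is the total weight of the forests on $\lambda$ whose trees have sizes $\mu_1,\mu_2,\dots$.
\end{lemma}

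\begin{proof}
By \cite[Theorem~5.1]{KS}, $J_\lambda$ is a weighted sum of the monomials $x^T$, over the fillings $T$ with $T(u)\neq T(v)$ for all $v\in\mathcal A(u)$. The weight has a factor $\alpha(a(u)+1)+l(u)+1$ for each $u$ with $T(u)=T(u^-)$.

Read the columns from left to right, each by decreasing row index. The cells of $\mathcal A(u)\cup\{u^-\}$ come before $u$, and their entries are required to be pairwise distinct. Hence an arbitrary filling has weight
\[
\prod_u\Bigl(1+\bigl(\alpha(a(u)+1)+l(u)\bigr)\mathbf 1_{T(u)=T(u^-)}-\sum_{v\in\mathcal A(u)}\mathbf 1_{T(u)=T(v)}\Bigr).
\]
Expand the product and sum over $T$. Each tree contributes a power sum.
\end{proof}

\section{Bases of genus at least two}\label{sec:hyp}

Let $H_\bla$ be the product of all hook lengths of the partitions in $\bla$. Call $\bla$ \emph{minor} if it is neither $(n)$ nor $(1^n)$. Put $\beta_n=1+\sum_{i=1}^{n-1}1/i$.

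\begin{lemma}\label{lem:hooks}
For $n\geq2$, the sum $\varepsilon_n=\sum_{\bla\text{ minor}}(H_\bla/n!)^2$ is smaller than $2\beta_n/n$. Each of its terms is at most $\beta_n/n$.
\end{lemma}

\begin{proof}
The degree $f^\lambda=n!/H_\lambda$ of a nonlinear character is at least $n-1$, except that $f^{(2,2)}=2$. For a sequence of several partitions, $H_\bla/n!\leq1/n$. So each term is at most $4/n^2\leq\beta_n/n$.

Let $\zeta_n=\sum(f^\lambda)^{-2}$, summed over the minor $\lambda\vdash n$. We claim that $\zeta_n\leq3/n$. This is immediate for $n\leq4$, so let $n\geq5$. The minor rectangles, together with $(n-1,1)$ and its transpose, number at most $n/2+1$. Any other minor $\lambda$ has $c\geq2$ corners, and all its predecessors $\nu$ are minor. The branching rule and convexity give $(f^\lambda)^{-2}\leq c^{-3}\sum_\nu(f^\nu)^{-2}$. A given $\nu$ with $c'$ corners has $c'+1$ successors, so it receives a total coefficient of at most $(c'+1)/\max(2,c'-1)^3\leq\frac12$. By induction,
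\[
\zeta_n\leq\frac3{2(n-1)}+\frac{n/2+1}{(n-1)^2}\leq\frac3n .
\]

Put $a_n=\sum_{\lambda\vdash n}H_\lambda^2\leq3\,n!^2$ and $A_n=\sum_{|\bla|=n}H_\bla^2$. Then $A_n=a_n+\sum_{i=1}^{n-1}a_iA_{n-i}$, and $A_n=(2+\varepsilon_n)n!^2$ for $n\geq2$. For $n=1,2,3,4$ we find $a_n=1,8,81,1424$ and $A_n=1,9,98,1675$. Thus $\varepsilon_n<1\leq2\beta_n/n$ for $n=2,3,4$. For $n\geq5$, assume that $A_i\leq4\,i!^2$ for $i<n$. Then
\[
\varepsilon_n\leq\frac3n+\frac7{n^2}+12(n-3)\binom n2^{-2}\leq\frac3n+\frac{13}{n^2}<\frac6n<\frac{2\beta_n}n .
\]
This also gives $A_n\leq4\,n!^2$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $n=1$ we have $\hh_g=e^g$. Let $n\geq2$, $s=g-1$ and $N=2ns+r$. Since $j_{(n)}=n!\,t_1^n\prod_{i=0}^{n-1}(it_1-t_2)$, we can write
\[
j_{(n)}^{\,s}=\sum_{j=s}^{ns}c_j\,t_1^{2ns-j}(-t_2)^j,\qquad c_j>0 .
\]
For $s=1$ we have $c_1+c_2=n!^2\beta_n/n$. So in general $\sum_{j\leq2s}c_j\geq(n!^2\beta_n/n)^s$. The terms $(n)$ and $(1^n)$ of \eqref{eq:log} together contribute $M\sum_jc_je^jL_{N-2j}$.

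Let $P$ be the sum of the minor terms, which is symmetric. Each $j_\lambda$ is divisible by $t_1^{\lambda_1}t_2^{\ell(\lambda)}$, so $P$ is divisible by $e^{2s}$. Also $\|j_\bla\|\leq H_\bla^2$. Theorem~\ref{thm:sharp} and Lemma~\ref{lem:hooks} give
\[
\|P\|\leq M\sum_{\bla\text{ minor}}H_\bla^{2s}<2M\bigl(n!^2\beta_n/n\bigr)^s\leq2M\sum_{j\leq2s}c_j .
\]
By Lemma~\ref{lem:lucas}, there is $\eta>0$ such that $P\succeq-(1-\eta)M\sum_{j\leq2s}c_je^jL_{N-2j}$. Hence $F(\bmu)\succeq\eta Mc_s\,e^sL_{N-2s}$, and all the required coefficients are positive.
\end{proof}

\section{Elliptic $b$-Hurwitz numbers in large genus}

For the rest of the paper, $g=1$. Let $\ell$ be the number of parts larger than $1$ in $\bmu$, and let $D=r+\ell\leq2r$ be their sum. Let $\aut=\prod_a\prod_{i\geq2}m_i(\mu^a)!$, where $m_i$ denotes the multiplicity of the part $i$. Put $\omega(n)=\sum_{h\mid n}1/h$ and
\[
Z_w=\sum_{\lambda_1\leq w}\prod_aJ_\lambda(p^{(a)}),\qquad F_w=\log Z_w .
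\]
Thus $F_w(\bmu)=F(\bmu)$ for $w\geq n$. If $r=0$, then $0\leq F_w(\bmu)\leq F(\bmu)=\omega(n)$.

By Lemma~\ref{lem:lucas}, the following statement implies Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that, for $r\geq1$,
\[
\|F(\bmu)-ML_r\|\leq\bigl(C/r+\mathbf 1_{n=4}\bigr)M .
\]
\end{theorem}

We first prove a bound that is uniform in $n$ but loses an exponential factor in $r$. We then remove the loss by a bootstrap.

\subsection{A rough bound}

\begin{lemma}\label{lem:rough}
For $r\geq1$ and $w\leq n$, we have $\bigl|[t_1^{r-j}t_2^j]F_w(\bmu)\bigr|\leq576^r\,(w/n)^{r-j}M$.
\end{lemma}

\begin{proof}
A sum over partitions can be written as $\sum_m\frac1{m!}$ times a sum over row lengths $w_1,\dots,w_m$ and over permutations $\eta\in\Sym_m$ preserving these lengths. Order the rows by decreasing length, breaking ties by their labels, and apply Lemma~\ref{lem:forest} in each alphabet. The edges available within a set of rows, and their weights, depend only on those rows and their order. By the exponential formula, $F_w$ is given by the same sum restricted to \emph{connected} configurations. These are the configurations in which $\eta$ and the links of the $k$ forests together connect all rows.

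Label the $\ell$ nontrivial trees, which introduces the factor $1/\aut$. A tree with $m'$ edges, $j'$ of them of weight $\pm t_2$, is determined by three pieces of data:
\begin{itemize}
\item a plane rooted tree with four kinds of edges, where edges to $\mathcal A(u)$ are distinguished by the column of the parent (at most $16^{m'}$ choices);
\item a list of $j'+1$ rows, one for the root and one for each link;
\item the column of the root, which is at most the length of each listed row.
\end{itemize}
Its weight is at most $w^{m'-j'}$ in absolute value. The choices of a list and a column are counted by
\[
X_{j'+1}(\lambda)=\sum_{i_0,\dots,i_{j'}}\min(\lambda_{i_0},\dots,\lambda_{i_{j'}})=\sum_x(\lambda'_x)^{j'+1}.
\]

Fix the plane trees, with $j_1+\dots+j_\ell=j$ links. Drop the disjointness of the trees and the bound on row lengths, but keep connectedness. By the exponential formula again, the remaining sum is the coefficient of $q^nx_1\cdots x_\ell$ in
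\[
\log\sum_\lambda q^{|\lambda|}\exp\Bigl(\sum_ix_iX_{j_i+1}(\lambda)\Bigr)=\sum_{v,h\geq1}\frac{q^{vh}}h\exp\Bigl(h\sum_ix_iv^{j_i+1}\Bigr).
\]
The equality follows by summing over the multiplicities of the column lengths $v$. This coefficient is $n^{\ell+j}\sum_{h\mid n}h^{-j-1}$, so
\begin{equation}\label{eq:rough}
\bigl|[t_1^{r-j}t_2^j]F_w(\bmu)\bigr|\leq\frac{16^r}{\aut}\,w^{r-j}n^{\ell+j}\sum_{h\mid n}h^{-j-1}.
\end{equation}
For $j\geq1$ the last sum is less than $2$. For $j=0$ it can also be replaced by $2$. Indeed, a connected configuration then has $h$ rows of common length $n/h\leq w$, and $\sum_{h\geq n/w}(n/h)^r/h\leq2w^r$. We conclude using $M\geq(n/3)^D/(2^r\aut)$.
\end{proof}

Fix $\delta=2304^{-2}$. For a homogeneous polynomial of degree $r$, let $\|\cdot\|_-$ be the norm of its part of degree at most $r/2$ in $t_2$. A symmetric polynomial satisfies $\|P\|\leq2\|P\|_-$. Lemma~\ref{lem:rough} gives
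\begin{equation}\label{eq:short}
\|F_{\lfloor\delta n\rfloor}(\bmu)\|_-\leq2^{-r}M\qquad(r\geq1).
\end{equation}

\subsection{A recursion for the logarithm}

Let $\Phi_w$ and $\Psi$ act in all $k$ alphabets at once, with separate variables $y$ for each. Proposition~\ref{prop:row} gives $Z_w-Z_{w-1}=\Phi_w\Psi Z_w$. Since $\Psi$ is multiplicative and $\Phi_w$ is $\Lambda$-linear, this says that $Z_{w-1}=Z_w(1-U_w)$, where $U_w=\Phi_w\exp(\Psi F_w-F_w)$. Therefore
\begin{equation}\label{eq:rec}
T_w:=F_w-F_{w-1}=\sum_{h\geq1}\frac{U_w^h}h .
\end{equation}
In particular $T_n(\bmu)=Mt_1^r$, and
\begin{equation}\label{eq:split}
F(\bmu)=Mt_1^r+F_{\lfloor\delta n\rfloor}(\bmu)+\sum_{\delta n<w<n}T_w(\bmu).
\end{equation}

For $K>1$, let $\mathcal H(K)$ be the following statement: there is a constant $C_K$ such that
\[
\|F_w(\bmu)\|\leq C_K\,\omega(n)K^DM\qquad\text{for all data $\bmu$ and all }w\geq\delta n .
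\]
Lemma~\ref{lem:rough} shows that $\mathcal H(1152)$ holds.

Take independent uniform permutations $\sigma_a\in C_{\mu^a}$, and fix a $w$-set $R$. Let $i_a$ be the number of arrows of $\sigma_a$ leaving $R$. Let $N$ be the number of pairs $(a,x)$ with $x\notin R$ and $\sigma_a(x)\neq x$. Put
\[
G=\prod_a2^{-\min(i_a,\,w-i_a)},\qquad\mathcal E_K(w)=\E\bigl[K^NG\bigr].
\]

\begin{lemma}\label{lem:step}
Assume $\mathcal H(K)$ and let $K'>K$. There are constants $C$ and $n_0$ such that, for every datum of degree $n\geq n_0$,
\begin{equation}\label{eq:step}
\sum_{\delta n<w<n}\|T_w(\bmu)\|\leq M\sum_{\substack{1\leq h\leq1/\delta,\ c\geq0\\(h,c)\neq(1,0)}}\frac1{c!}\sum_{A_1,\dots,A_c\geq1}\mathcal E_{K'}(w)\prod_{j=1}^c\frac{C\omega(A_j)}n .
\end{equation}
On the right, $w=(n-\sum A_j)/h$ is required to be an integer larger than $\delta n$.
\end{lemma}

\begin{proof}
Expand the $h$ exponentials in $U_w^h$. A term of degree $n$ contains $c$ factors $\Psi F_w-F_w$, of degrees $A_1,\dots,A_c$ with $hw+\sum A_j=n$. The ways of distributing these factors among the $h$ copies of $U_w$ have total coefficient $h^c/c!$. Since $w\geq\delta A_j$, the hypothesis shows that the degree $A_j$ part of $F_w$ is dominated by
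\[
C_K\,\omega(A_j)\sum_{\boldsymbol\pi\in\Sym_{A_j}^k}K^{D(\boldsymbol\pi)}p_{\boldsymbol\pi},
\]
where $D(\boldsymbol\pi)$ is the total number of moved points.

Split $\{1,\dots,n\}$ into sets $R=R_1,\dots,R_h$ of size $w$ and sets $S_1,\dots,S_c$ of sizes $A_1,\dots,A_c$. Each $S_j$ is attached to one of the $R_l$. Apply Lemma~\ref{lem:paths} in each alphabet. The term is then dominated by a weighted sum over tuples $(\sigma_a)$ in which every $S_j$ receives at least one arrow from its own $R_l$. A point moved by $\pi_a$ is moved by $\sigma_a$, so the powers of $K$ contribute at most $K^N$.

Each pair $(a,l)$ also contributes a factor $\prod_j\kappa_j!/(w)_i$. Here $\kappa_j$ counts the arrows of $\sigma_a$ from $R_l$ to $S_j$, and $i=\sum\kappa_j$ counts all its arrows leaving $R_l$. Suppose that exactly $c'\geq1$ of the $\kappa_j$ are nonzero. Then $\prod\kappa_j!\leq(i-c'+1)!$. For $0<\varepsilon\leq1$ it follows that
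\[
\frac{\prod_j\kappa_j!}{(w)_i}\leq\frac i{(w)_{c'}}\binom{w-c'}{i-c'}^{-1}\leq\Bigl(\frac6{\varepsilon w}\Bigr)^{c'}\exp(\varepsilon i)\,2^{-\min(i,w-i)} .
\]
The final bound is also true for $c'=0$.

Choose $\varepsilon$ with $K\exp\varepsilon\leq K'$, and then $n_0$ with $\varepsilon\delta n_0\geq6$. Over all pairs $(a,l)$, the numbers $c'$ sum to at least $c$, and the numbers $i$ sum to at most $N$. Keep the powers of $2$ only for $l=1$. The weight of a tuple is then at most
\[
K'^NG\prod_j\frac{6C_K\,\omega(A_j)}{\varepsilon\delta n}.
\]
Sum over all $M$ tuples of type $\bmu$, and absorb $h^c\leq\delta^{-c}$ into the constant.
\end{proof}

\subsection{Proof of the uniform estimate}

We use Hoeffding's comparison theorem \cite[Theorem~4]{Hoe} in the following form. Let $X$ count the successes in $m$ draws without replacement from a population with proportion $p$ of successes. Then
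\begin{equation}\label{eq:hoe}
\E z^X\leq\bigl(1+p(z-1)\bigr)^m\qquad(z>0).
\end{equation}
In particular $\E z^N\leq\bigl(1+(z-1)(1-w/n)\bigr)^D$.

\begin{lemma}\label{lem:decay}
There is $c_0>0$ such that $\E G\leq\exp\bigl(-c_0D(1-w/n)\bigr)$ for all sufficiently large $n$, all data of degree $n$, and all $\delta n\leq w<n$.
\end{lemma}

\begin{proof}
By independence it suffices to treat one permutation $\sigma$, moving $d\geq2$ points. We may fix $\sigma$ and choose $R$ at random. Put $y=d(1-w/n)$, so that $2/n\leq y\leq n$.

Select $m=\lceil\delta d/3\rceil$ vertex-disjoint arrows of $\sigma$ that are not loops. For large $n$ we have $m\leq\delta n/2$. First reveal which of their heads lie in $R$, and let $X$ be the number that do not. A proportion of at least $\delta/2$ of the remaining points lies in $R$. Now reveal the tails of these $X$ arrows. Two applications of \eqref{eq:hoe} give
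\[
\E2^{-i}\leq\E(1-\delta/4)^X\leq\exp(-c_1y),\qquad c_1=\delta^3/12 .
\]
The number $w-i$ counts the arrows inside $R$. Repeat the argument with $\lceil\delta n/3\rceil$ disjoint arrows, loops allowed, and with $X$ the number of heads in $R$. This gives $\E2^{-(w-i)}\leq\exp(-c_1n)$. For large $n$, the sum of the two bounds is at most $\exp(-c_1y/2)$ throughout the range of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
\emph{Step 1: $\mathcal H(K)$ holds for every $K>1$.} By iteration, it suffices to show that $\mathcal H(K)$ implies $\mathcal H(K'')$, where $K''-1=(1-\delta/2)(K-1)$. Choose $K'>K$ with $(1-\delta)(K'-1)\leq K''-1$.

Data with $r=0$ satisfy the bound. So do data with $n<n_0$, by Theorem~\ref{thm:sharp}, because $F_w(\bmu)$ is a subsum of \eqref{eq:log}. For the other data, \eqref{eq:hoe} and $G\leq1$ give $\mathcal E_{K'}(w)\leq K''^D$. Since $\sum_{A\leq n}\omega(A)\leq2n$, Lemma~\ref{lem:step} yields
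\[
\sum_{\delta n<w\leq n}\|T_w(\bmu)\|=O(K''^DM).
\]
By \eqref{eq:split} and \eqref{eq:short}, the same bound holds for $\|F(\bmu)\|_-$. By symmetry it holds for $\|F(\bmu)\|$. It therefore holds for $F_w(\bmu)=F(\bmu)-\sum_{w'>w}T_{w'}(\bmu)$ whenever $w\geq\delta n$.

\emph{Step 2: large $n$.} Choose $K'>K>1$ with $K'^2-1\leq c_0/2$. We use the Cauchy--Schwarz inequality, $G^2\leq G$, \eqref{eq:hoe} and Lemma~\ref{lem:decay}. With $c_2=c_0/4$ they give
\[
\mathcal E_{K'}(w)\leq\exp\bigl(-c_2D(1-w/n)\bigr).
\]
In \eqref{eq:step} we have $n-w\geq(h-1)\delta n+\sum A_j$. Also $\sum_{A\geq1}\omega(A)\exp(-yA)\leq2/y$ for every $y>0$. So the right side of \eqref{eq:step} is at most
\[
M\Bigl(\exp\Bigl(\frac{2C}{c_2D}\Bigr)\sum_{h\geq1}\exp\bigl(-c_2\delta D(h-1)\bigr)-1\Bigr)=O(M/r).
\]
Hence $\|F(\bmu)-ML_r\|_-=O(M/r)$ by \eqref{eq:split} and \eqref{eq:short}. Symmetry gives the theorem for all $n$ above an absolute constant.

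\emph{Step 3: bounded $n$.} Here \eqref{eq:log} has boundedly many terms, and at least $r/n$ profiles are nontrivial. By the strict inequality in Theorem~\ref{thm:sharp}, every minor term other than $(2,2)$ has norm at most $M\exp(-c_3r)$ for some $c_3>0$. The term $(2,2)$ has norm at most $M$.
\end{proof}

\section{Elliptic $b$-Hurwitz numbers in large degree}\label{sec:degree}

It remains to treat bounded $r$. In this section the parts of $\bmu$ larger than $1$ are fixed, say $l_1,\dots,l_\ell$, and $n\to\infty$. Constants may depend on these parts. We set $e=1$, which loses no information by homogeneity. All estimates apply to each coefficient in $b$.

\begin{theorem}\label{thm:degree}
Let $r\geq1$. There is $c>0$ such that, for all large $n$, the coefficients of $b^r,b^{r-2},\dots$ in $F(\bmu)$ are at least $cn^D$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}, assuming Theorem~\ref{thm:degree}]
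The case $r=0$ is clear. By Theorem~\ref{thm:uniform}, there is $r_0$ such that $\|F-ML_r\|<2M$ for $r\geq r_0$, in every degree. Lemma~\ref{lem:lucas} then shows that $F$ dominates a positive multiple of $L_r$. For $1\leq r<r_0$ there are finitely many choices of the nontrivial parts. By Theorem~\ref{thm:degree}, each leaves only finitely many degrees.
\end{proof}

\subsection{Separating the branch points}

Let $\bmu'$ be the datum with the $\ell$ profiles $(l_a,1^{n-l_a})$.

\begin{lemma}\label{lem:separate}
$\aut\cdot F(\bmu)=F(\bmu')+O(n^{D-1}\log n)$.
\end{lemma}

\begin{proof}
Use the connected expansion from the proof of Lemma~\ref{lem:rough}. Both $\aut\cdot F(\bmu)$ and $F(\bmu')$ are sums over $\ell$ labelled trees, with the same weights. They differ only in configurations where two trees share a cell. Encode these two trees as one object. Their lists of rows have a common entry, and their root columns differ by a bounded amount. We now have $\ell-1$ objects, with lists of total length $\ell-1+j$. The argument for \eqref{eq:rough}, with $w=n$, gives the bound $O(n^{D-1}\omega(n))$.
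\end{proof}

\subsection{Excursion operators}

An \emph{excursion} is a sequence of steps that starts and ends at height $0$ and never goes below it. Each step is of one of three kinds and carries an operator:
\begin{itemize}
\item an up step of size $v\geq1$, with operator $v\,\partial/\partial p_v$;
\item a down step of size $v\geq1$, with operator $p_v$;
\item a flat step at height $y$, with a label in $\{1,\dots,y\}$ and operator $b$.
\end{itemize}
Let $\mathcal M_l$ be the sum, over excursions with $l$ steps, of the product of these operators, the first step acting first.

We need two known results. The first is the theorem of Nazarov and Sklyanin \cite{NS}, whose path form was used in \cite{CDM}. It states that $\mathcal M_lJ_\lambda=M_l(\lambda)J_\lambda$, where
\[
\sum_{l\geq0}M_l(\lambda)u^{-l-1}=\frac1u\prod_{(i,j)\in\lambda}\frac{(u-c_{ij})(u-c_{ij}-b)}{(u-c_{ij}-t_1)(u-c_{ij}-t_2)},\qquad c_{ij}=t_1(j-1)+t_2(i-1).
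\]
Define free cumulants $R_l$ by $M_l=\sum_\pi\prod_{B\in\pi}R_{|B|}$, where $\pi$ runs over the noncrossing partitions of $\{1,\dots,l\}$. Give $M_l$ and $R_l$ weight $l$, and give $b$ weight $0$. The second result, from \cite[Section~3]{DF16}, is that for $l\geq2$
\begin{equation}\label{eq:kerov}
l\,\theta_{(l,1^{|\lambda|-l})}(\lambda)=R_{l+1}(\lambda)+\bigl(\text{a polynomial in $b,M_2,M_3,\dots$ of weight at most $l$}\bigr).
\end{equation}
The left side is understood to be zero when $|\lambda|<l$.

Call a nonempty excursion \emph{irreducible} if no proper nonempty interval of its steps is an excursion, after translation to height $0$ with labels unchanged. Let $\mathcal R_l$ be the part of $\mathcal M_l$ coming from irreducible excursions.

More generally, take a set partition of $\{1,\dots,W\}$, whose blocks we call \emph{strands}. Put an irreducible excursion on each strand, apply all $W$ steps in order, and sum over the excursions. We call the result a \emph{strand operator} of weight $W$.

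\begin{lemma}\label{lem:strands}
The operator with eigenvalues \eqref{eq:kerov} equals $\mathcal R_{l+1}$ plus a $\mathbb Q[b]$-linear combination of
\begin{enumerate}
\item[(a)] strand operators of weight at most $l$, and
\item[(b)] differences of two strand operators of weight $l+1$ with the same strand sizes.
\end{enumerate}
\end{lemma}

\begin{proof}
Inserting an excursion into an excursion, or deleting one from it, gives an excursion. If two intervals that are excursions overlap, their intersection is an excursion. Hence distinct irreducible intervals are disjoint.

Deleting irreducible intervals successively decomposes any excursion into a noncrossing partition with an irreducible excursion on each block. This decomposition is unique, because every irreducible interval must be a block. Indeed, such an interval either equals a given interval block or is disjoint from it, and in the second case we delete that block and use induction.

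Thus $\mathcal M_l$ is the sum of the strand operators of all noncrossing partitions. Write \eqref{eq:kerov} in terms of the $M_i$ and substitute these sums. Products of strand operators are strand operators, so the lower terms are of type (a). In weight $l+1$, replacing each strand operator by $\prod_BR_{|B|}$ returns $R_{l+1}$. So the one-strand operator has coefficient $1$, and for every other multiset of strand sizes the coefficients sum to zero.
\end{proof}

\subsection{Wick expansion and positivity}

Put $\langle A\rangle=\Tr(q^{\deg}A)/\Tr(q^{\deg})$, with traces taken on symmetric functions. Define cumulants $\kappa(A_1,\dots,A_\ell)$ by the usual moment--cumulant formula, with operators of smaller index acting first. Taking traces in the Jack basis shows that $l_1\cdots l_\ell\,F(\bmu')$ is the coefficient of $q^n$ in the cumulant of the operators of Lemma~\ref{lem:strands} for $l=l_1,\dots,l_\ell$.

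By Wick's formula, the cumulant of $\ell$ strand operators is a sum over pairings of the up steps with down steps of equal size. Only pairings that connect all $\ell$ operators occur. A pair of size $v$ contributes $v\sum_hq^{vh}$. Here $h\geq1$ if its up step acts first, and $h\geq0$ otherwise.

A \emph{diagram} records the kinds of the steps and the pairing, but not the sizes or labels. There are finitely many diagrams, and each contributes a series with nonnegative coefficients. A diagram defines a graph whose vertices are the strands and whose edges are the pairs. Its \emph{rank} is the number of edges of a spanning forest of this graph.

\begin{lemma}\label{lem:diagram}
A diagram with $W$ steps and rank $\rho$ contributes $o(n^{W-\rho})$ to the coefficient of $q^n$.
\end{lemma}

\begin{proof}
Suppose there are $P$ pairs, with parameters $(v_i,h_i)$ satisfying $\sum v_ih_i=n$. Give the $i$-th pair a counter that starts at $h_i$, drops by one at its up step, and rises by one at its down step. The counters never become negative. At any time, their sum weighted by the $v_i$ equals $n$ minus the total height of the strands. So all heights, sizes and labels are at most $n$. The flat steps therefore contribute at most $n^{W-2P}$.

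Each strand returns to height $0$, which confines $(v_i)$ to a linear space of dimension $P-\rho$. Put $\eta=1/(P+1)$.

Suppose some $v_i\leq n^{1-\eta}$. The corresponding $h_i$ is determined by the other parameters. Every other pair contributes at most $2n$ after summation over its $h$. These terms give $O(n^{P-\rho}\cdot n^{P-\eta})$.

Otherwise all $h_i\leq n^\eta$. For fixed $(h_i)$, the equation $\sum v_ih_i=n$ leaves at most $n^{P-\rho-1}$ choices of $(v_i)$. These terms give $O(n^{\eta P}\cdot n^{P-\rho-1}\cdot n^P)$.

Both bounds are $O(n^{2P-\rho-\eta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Expand the cumulant by Lemma~\ref{lem:strands}. Every diagram has $W\leq D+\ell$ and $\rho\geq\ell-1$. A term containing an operator of type (a) has $W\leq D+\ell-1$, so it contributes $o(n^D)$.

In a difference of type (b), the two operators differ only in how their strands are interleaved. Their diagrams cancel unless some pair joins two different strands of that operator. Such a pair, together with $\ell-1$ pairs connecting the operators, forms a forest on the strands. Then $\rho\geq\ell$, and the contribution is again $o(n^D)$. With Lemma~\ref{lem:separate}, this gives
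\[
\aut\cdot l_1\cdots l_\ell\,F(\bmu)=[q^n]\,\kappa(\mathcal R_{l_1+1},\dots,\mathcal R_{l_\ell+1})+o(n^D).
\]

All Wick terms on the right are nonnegative, so it suffices to exhibit enough of them. Fix $0\leq f\leq r$ with $f\equiv r\pmod2$, and order the parts so that the even $l_a$ come first. We can write
\[
l_a-1=f_a+2g_a+\epsilon_a,\qquad f_a,g_a\geq0,\qquad\sum_af_a=f,
\]
where, for some $s$, we have $\epsilon_a=1$ for $a\leq2s$ and $\epsilon_a=0$ for $a>2s$.

Let the $a$-th excursion rise to height $n$, take $f_a$ flat steps, make $g_a$ dips, and return to $0$. A dip is a down step followed by an up step of the same size. The rise and the return are single steps, with one exception. For $i\leq s$, the return of excursion $2i-1$ and the rise of excursion $2i$ are each split into two steps, of sizes $v_i$ and $n-v_i$.

Require the heights other than $n$ visited in the interior of each excursion to be positive and distinct. A subexcursion must begin with an up step and return to its starting height, so these excursions are irreducible. The requirement excludes only a vanishing proportion of the choices.

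Pair the two steps of each dip, and pair each return with the next rise, always with $h=0$. Pair the first rise with the last return, with $h=1$. This pairing is connected and has degree $n$ in $q$. Each flat step contributes $bn$, and each dip contributes a sum of order $n^2$. Each of the $\ell-s$ unsplit junctions contributes $n$. Each of the $s$ split junctions contributes $\sum_vv(n-v)$, which has order $n^3$. The total is $b^f$ times a quantity of order $n^{r+\ell}=n^D$.
\end{proof}

\end{document}
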